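\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on spin diffusion and relaxation in three-dimensional isotropic Heisenberg antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact inequalities are derived for the spin diffusion coefficient $D$ and the relaxation constant $\Gamma$ of the quantum Heisenberg antiferromagnet with arbitrary spin. The derivation starts from the lattice Hamiltonian and involves no decoupling of modes, expansion or scaling hypothesis. It is shown that in the paramagnetic phase the largest values of the two coefficients satisfy $(1+D_{\max})(1+\Gamma_{\max})\ge cS_Q/(\xi\ln^2\xi)$, where $S_Q$ is the staggered structure factor and $\xi$ is the correlation length. At the N\'eel point the indices of the low-frequency singularities of $D$ and $\Gamma$ are found to obey two linear inequalities, which contain only the static index $\eta$. Both become equalities at the values predicted by dynamic scaling, and $z=3/2$ is the unique least singular behavior that they allow. For a finite sample a sum rule bounds the mean frequency of the staggered magnetization from below by $L^{-3/2}$, with an explicit coefficient. The bounds are one-sided: matching upper bounds on the kinetic coefficients are not obtained.
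\end{abstract}

\maketitle

\section{Introduction}

The critical dynamics of isotropic antiferromagnets remains a subject of active study. It is seen in neutron scattering from RbMnF$_3$ \cite{Coldea}, and it controls the growth of the spin conductivity near the N\'eel temperature $T_N$ \cite{Aoyama}. Dynamics of the same type, known as model G, is expected at the chiral transition of quantum chromodynamics \cite{RW,Florio}.

The accepted description goes back to the dynamic scaling hypothesis of Halperin and Hohenberg \cite{HH} and to the mode-coupling theory of Kawasaki \cite{Kaw}. It predicts the dynamic index $z=3/2$ and singular kinetic coefficients. The renormalization group gives the same result at the strong-scaling fixed point of the Langevin equations of model G \cite{FM,HHS,DP}. Functional renormalization group calculations have recently supplied the scaling functions, within truncations of the flow equations \cite{Roth,Chen}. Kikoin and Kiselev \cite{KK} started from the spin Hamiltonian itself. They kept the diagrams with two-particle intermediate states, assumed a scaling form for the vertices and neglected the Fisher index $\eta$. Their self-consistent equations have the solution $D_0\sim\Gamma_0\sim\xi^{1/2}$.

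All these treatments rely on an assumption about the dynamics, and few exact statements are available. The classical inequalities for the index of critical slowing down \cite{AH} concern purely dissipative models. Lower bounds on transport coefficients, based on observables quadratic in the slow variables, were obtained for stochastic lattice gases by Landim {\it et al.} \cite{LQSY} and for spin chains by Prosen \cite{Prosen}. Doyon \cite{Doyon} derived in this way bounds on superdiffusion exponents in low dimensions, assuming a clustering property of time-dependent three-point functions. To our knowledge, no proof has been given that the static critical behavior of the Heisenberg antiferromagnet forces its kinetic coefficients to diverge.

In this paper we give such a proof, with the indices predicted by dynamic scaling. As in Refs.~\cite{LQSY,Prosen,Doyon}, we use a bilinear test operator. The new step is an exact estimate of its frequency spectrum through the spectrum of the two-spin Green's function. This estimate takes the place of the decoupling of modes.

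We consider spins of arbitrary magnitude $s$ with the nearest-neighbor Hamiltonian
\begin{equation}
H=\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j
\label{H}
\end{equation}
on a periodic cubic lattice with even side $L$ and $V=L^3$ sites. The exchange integral, the lattice spacing, $\hbar$ and $k_B$ are equal to unity, and $\beta=1/T$. The total and staggered magnetizations are
$$
{\bf M}=\sum_{\bf r}{\bf S}_{\bf r},\qquad
{\bf N}=\sum_{\bf r}\epsilon_{\bf r}{\bf S}_{\bf r},\qquad
\epsilon_{\bf r}=e^{i{\bf Qr}},\qquad {\bf Q}=(\pi,\pi,\pi).
$$
The dynamics is described by the retarded Green's function
\begin{equation}
K({\bf k},\omega)=i\int_0^\infty dt\,e^{i\omega t}
\langle[S^z_{\bf k}(t),S^z_{-\bf k}]\rangle,\qquad
{\bf S}_{\bf k}=V^{-1/2}\sum_{\bf r}e^{-i{\bf kr}}{\bf S}_{\bf r}.
\label{K}
\end{equation}
The statics is described by the isothermal susceptibility $G_0({\bf k})$ and the staggered correlator
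$$
g({\bf r})=\epsilon_{\bf r}\langle S^z_0S^z_{\bf r}\rangle .
$$

Our inequalities bound dynamic quantities in terms of $g$, and they hold whatever the form of $g$ may be. To turn them into numerical indices one has to insert the static index, $\eta=0.0375(5)$ \cite{Camp}. This value is known from simulations and series expansions, and we do not derive it.

\section{Generalized kinetic coefficients and spectral moments}

We use the generalized kinetic coefficient $\gamma$ of Ref.~\cite{KK}, taken at imaginary frequency $\omega=i\lambda$, $\lambda>0$:
\begin{equation}
K({\bf k},i\lambda)=\frac{\gamma({\bf k},i\lambda)}
{\lambda+G_0^{-1}({\bf k})\gamma({\bf k},i\lambda)} .
\label{gamma}
\end{equation}
Since $0\le K({\bf k},i\lambda)<G_0({\bf k})$, this equation defines a finite nonnegative $\gamma$ in any sample, and
\begin{equation}
K({\bf k},i\lambda)\le\min\{G_0({\bf k}),\ \gamma({\bf k},i\lambda)/\lambda\}.
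\label{Kgamma}
\end{equation}
The hydrodynamic coefficients $D_0$ and $\Gamma_0$ are the zero-frequency limits of $\gamma/(k^2G_0)$ at ${\bf k}\to0$ and of $\gamma$ at ${\bf k}\to{\bf Q}$. We fix an arbitrarily small momentum $0<k_0\le\pi/2$ and put
\begin{equation}
D(\lambda)=\max_{0<|{\bf k}|\le k_0}\frac{\gamma({\bf k},i\lambda)}{k^2G_0({\bf k})},
\qquad
\Gamma(\lambda)=\max_{|{\bf k-Q}|\le k_0}\gamma({\bf k},i\lambda).
\label{DG}
\end{equation}
By the infinite crystal we mean any sequence $L\to\infty$ along which $g({\bf r})$ converges for every ${\bf r}$. Such a sequence exists because $g$ is bounded. The functions $D(\lambda)$ and $\Gamma(\lambda)$ are then the upper limits of (\ref{DG}) at fixed $\lambda$.

Below, $c$ and $C$ denote positive constants which may change from line to line. They may depend on $s$, on $k_0$ and on the moment index $a$ introduced below. They do not depend on any length, and they can be chosen uniformly when $T$ varies in a closed bounded interval of positive temperatures, for example around $T_N$.

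Let $E_m$ be the eigenvalues of $H$, let $p_m$ be those of the Gibbs density matrix $\rho$, and put $\omega_{mn}=E_n-E_m$. The response function and the spectral moments of a Hermitian operator $A$ are
\begin{equation}
K_A(\lambda)=\sum_{mn}\frac{(p_m-p_n)\,\omega_{mn}}{\omega_{mn}^2+\lambda^2}|A_{mn}|^2,
\qquad
\mu_a(A)=\sum_{mn}\frac{p_m-p_n}{\omega_{mn}}|\omega_{mn}|^a|A_{mn}|^2 ,
\label{mom}
\end{equation}
where $a>0$ and the terms with $\omega_{mn}=0$ vanish. They have the standard properties
\begin{equation}
K_A(\lambda)\le\beta\langle A^2\rangle,\qquad
K_A(\lambda)\le\mu_2(A)/\lambda^2,\qquad
\mu_2(A)=\langle[A,[H,A]]\rangle .
\label{std}
\end{equation}
Suppose that $A=\sum u_{\bf r}S^\alpha_{\bf r}$ with real $u_{\bf r}$. Translation invariance and isotropy then give
\begin{equation}
K_A(\lambda)=\frac1V\sum_{\bf k}|\hat u({\bf k})|^2K({\bf k},i\lambda),
\qquad
\mu_2(A)\le C\sum_{\langle ij\rangle}(u_i-u_j)^2,
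\label{lin}
\end{equation}
where $\hat u({\bf k})=\sum u_{\bf r}e^{i{\bf kr}}$. The second relation holds because $S_i^\alpha+S_j^\alpha$ commutes with ${\bf S}_i\cdot{\bf S}_j$.

It is convenient to use modified moments, in which the frequency saturates at the thermal scale:
\begin{equation}
I_a(A)=\sum_{mn}(p_m+p_n)\,t_{mn}^a\,|A_{mn}|^2,\qquad
t_{mn}=\frac{|p_m-p_n|}{p_m+p_n}=\tanh\frac{\beta|\omega_{mn}|}{2},
\qquad 0<a<2 .
\label{I}
\end{equation}
In particular, $I_1=\mu_1$. For any $a$ we have $|\omega|\tanh^{a-1}(\beta|\omega|/2)\le C(|\omega|^a+\omega^2)$, so that $I_a\le C(\mu_a+\mu_2)$. Termwise integration of (\ref{mom}) gives
\begin{equation}
\mu_a(A)=\frac2\pi\sin\frac{\pi a}{2}\int_0^\infty\lambda^{a-1}K_A(\lambda)\,d\lambda .
\label{Mellin}
\end{equation}
Estimating the region $\lambda>1$ by means of (\ref{std}), we obtain
\begin{equation}
I_a(A)\le C\left[\mu_2(A)+\int_0^1\lambda^{a-1}K_A(\lambda)\,d\lambda\right].
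\label{IK}
\end{equation}

We need two further properties of the moments (\ref{I}). The first is an uncertainty relation. For Hermitian $A$ and $O$ we write $\langle[A,O]\rangle=\sum(p_m-p_n)A_{mn}O_{nm}$ and apply the Schwarz inequality:
\begin{equation}
|\langle[A,O]\rangle|^2\le I_{2-a}(A)\,I_a(O).
\label{unc}
\end{equation}
The limit $a\to0$ of this relation is the inequality of Pitaevskii and Stringari \cite{PS}. Related inequalities are known for the skew information \cite{SU}.

The second property concerns products of operators. Consider the auxiliary form
$$
{\cal E}_a(A)=\sum_{mn}\bigl|p_m^{1/a}-p_n^{1/a}\bigr|^a|A_{mn}|^2 .
$$
Its kernel equals $\frac12(p_m+p_n)\Delta^a$, where $\Delta=(1+t)^\sigma-(1-t)^\sigma$, $t=t_{mn}$ and $\sigma=1/a>1/2$. The quantity $\Delta$ increases with $\sigma$. Hence $\Delta\ge\sqrt{1+t}-\sqrt{1-t}\ge t$, and $\Delta\le2t$ for $\sigma\le1$. For $\sigma\ge1$ the mean value theorem gives $\Delta\le\sigma2^\sigma t$. In both cases $\Delta\le4^\sigma t$, and therefore
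\begin{equation}
\tfrac12I_a(A)\le{\cal E}_a(A)\le2I_a(A).
\label{equiv}
\end{equation}
For $0<a<2$, a change of the integration variable shows that
$|u-v|^a=c_a\int_0^\infty|e^{i\tau u}-e^{i\tau v}|^2\tau^{-1-a}d\tau$
with $0<c_a<\infty$ \cite{Sch}. Consequently
\begin{equation}
{\cal E}_a(A)=c_a\int_0^\infty\|[U_\tau,A]\|_2^2\,\frac{d\tau}{\tau^{1+a}},
\qquad U_\tau=\exp(i\tau\rho^{1/a}),
\label{HS}
\end{equation}
where $\|B\|_2^2={\rm Tr}\,B^\dagger B$.

Let $f$ be a real function with $|f|\le R$ and $|f(u)-f(v)|\le|u-v|$. For Hermitian $X$ we have $\|[U,f(X)]\|_2\le\|[U,X]\|_2$, as is seen by comparing matrix elements in the eigenbasis of $X$. The product rule for commutators then gives
$$
\|[U,f(X)f(Y)]\|_2\le R\,\bigl(\|[U,X]\|_2+\|[U,Y]\|_2\bigr).
$$
Using (\ref{equiv}) and (\ref{HS}), we find for commuting Hermitian $X$ and $Y$
\begin{equation}
I_a\bigl(f(X)f(Y)\bigr)\le8R^2\,[I_a(X)+I_a(Y)] .
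\label{prod}
\end{equation}
This way of handling commutators is borrowed from the theory of operator algebras and noncommutative Dirichlet forms \cite{Connes,DL}. Here it shows that a composite operator cannot relax much faster than its factors. All intermediate states and vertex corrections are included in (\ref{prod}).

We turn to the static properties of the model, of which three are needed. The first is the infrared bound of Dyson, Lieb and Simon \cite{DLS}. It holds for the Hamiltonian (\ref{H}) for all $s$, all $T>0$ and all even $L$:
\begin{equation}
G_0({\bf k})\le\frac{1}{2\sum_{j=1}^3(1+\cos k_j)},\qquad{\bf k}\ne{\bf Q}.
\label{IR}
\end{equation}

The second is the sign rule $g({\bf r})\ge0$. After a rotation of the odd sublattice by $\pi$ about the $z$ axis, the off-diagonal elements of $H$ in the $S^z$ basis are nonpositive. The matrices $e^{-\beta H}$ and $\epsilon_{\bf r}S^x_{\bf r}$ then have nonnegative elements. This proves the rule for the $x$ components, and by isotropy for all components.

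The third concerns the staggered moment $X=\sum_{{\bf r}\in B}\epsilon_{\bf r}S^z_{\bf r}$ of any set of sites $B$:
\begin{equation}
\langle X^4\rangle\le3\langle X^2\rangle^2,\qquad
{\rm Prob}(|X|>R)\le2\exp\left(-\frac{R^2}{2\langle X^2\rangle}\right).
\label{Newman}
\end{equation}
These are Newman's inequalities \cite{Newman}, which follow from the quantum Lee--Yang theorem of Asano and of Suzuki and Fisher \cite{Asano,SF} (see also \cite{Wong}). We need that theorem for the probability distribution of $X$, whereas it is usually stated for the partition function. For this reason we recall the argument.

Let first $s=1/2$. By the Trotter formula, $\rho$ is a limit of normalized products of bond operators $1+2bP$, where $b\ge0$ and $P$ projects on the singlet. Rotate the odd sublattice by $\pi$ about the $y$ axis. Then $X$ becomes $\sum_BS^z_{\bf r}$, and the singlet becomes $(|00\rangle+|11\rangle)/\sqrt2$, where $1$ and $0$ denote spin up and spin down. The matrix elements of a bond operator are the coefficients of the polynomial
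\begin{align}
F&=(1+z_1w_1)(1+z_2w_2)+b(1+z_1z_2)(1+w_1w_2)\nonumber\\
&=(1+z_1w_1)(1+w_1w_2)\,[\nu(w_2)+b\,\nu(z_1)],
\qquad \nu(z)=\frac{1+zz_2}{1+zw_1},
\label{F}
\end{align}
where $z_i$ marks the row index of spin $i$ and $w_i$ its column index. For $|z_2|,|w_1|<1$ the map $\nu$ takes the open unit disk to a disk or a point. This image is convex and does not contain zero. Thus $F\ne0$ when all four variables lie in the open unit disk.

To form the trace of a product, we multiply the polynomials of its factors, written in separate variables. For each summed index we then make the Asano contraction
$$
b_0+b_1z+b_2w+b_3zw\ \longrightarrow\ b_0+b_3\zeta .
$$
It preserves the absence of zeros in the disk, since the choice $z=w$ shows that $b_0\ne0$ and $|b_3|\le|b_0|$. We give a common value $\zeta$ to the variables which close the trace at the sites of $B$, let all other variables tend to unity, and take the Trotter limit. By the Hurwitz theorem, $\langle\zeta^{X+s|B|}\rangle$ has no zeros for $|\zeta|<1$.

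For general $s$, each spin is replaced by $2s$ spins $1/2$, and the projector on their symmetric states is inserted in the trace. This projector is a limit of products of pair symmetrizers. The polynomial of a pair symmetrizer is proportional to (\ref{F}) with $b=1$ and with $z_2$ and $w_2$ interchanged, so the conclusion is unchanged.

The symmetry $X\to-X$ excludes zeros with $|\zeta|>1$ as well. The even entire function $\langle e^{hX}\rangle$ thus has only imaginary zeros $\pm ih_j$. Its Hadamard product is $\prod_j(1+h^2/h_j^2)$, with $\sum_jh_j^{-2}=\langle X^2\rangle/2$. The coefficient of $h^4$ gives the first inequality (\ref{Newman}). The bound $\langle e^{hX}\rangle\le\exp(h^2\langle X^2\rangle/2)$ and the Markov inequality give the second.

In Sec.~III these results are combined into an inequality for $D$ and $\Gamma$, which is applied to the paramagnetic phase. Section IV deals with the N\'eel point and with finite samples.

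\section{Exact relations between kinetic coefficients}

We begin with a fixed integer length $\ell\ge1$ and a sample with $L>10\ell$. The correlations on this scale are characterized by the sums
\begin{equation}
W_\ell=\sum_{|{\bf r}|_\infty<4\ell}g({\bf r}),\qquad
w_\ell=\sum_{2\ell\le|{\bf r}|_\infty<4\ell}g({\bf r}),
\label{W}
\end{equation}
where $|{\bf r}|_\infty=\max_j|r_j|$. Only scales with $w_\ell>0$ will be used.

Let $B=\{0,\dots,\ell-1\}^3$, and let $B'=B+\ell{\bf n}$ be one of the $702$ translates with integer ${\bf n}$ and $2\le|{\bf n}|_\infty\le4$. We introduce the block operators
$$
X=\sum_{B}\epsilon_{\bf r}S^z_{\bf r},\qquad
X'=\sum_{B}\epsilon_{\bf r}S^x_{\bf r},\qquad
Y=\sum_{B'}\epsilon_{\bf r}S^x_{\bf r}.
$$
By symmetry they have the same variance $v$ and the same moments $I_a$. We put $v'=\langle X'Y\rangle\le v$. A site of $B$ shifted by a vector with $2\ell\le|{\bf r}|_\infty<4\ell$ falls into one of the $702$ translates. Since $g\ge0$, we can choose $B'$ so that
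\begin{equation}
v'\ge\ell^3w_\ell/702,\qquad 1/4\le v\le\ell^3W_\ell .
\label{vv}
\end{equation}

Next we take the generator of a slowly varying rotation, as in the argument of Mermin and Wagner \cite{MW}:
\begin{equation}
A=\sum_{\bf r}\phi_{\bf r}S^y_{\bf r},\qquad
\phi_{\bf r}=\psi(r_1)\psi(r_2)\psi(r_3),\qquad
\psi(j)=\max\left\{0,\,1-\frac{{\rm dist}(j,[0,\ell-1])}{\ell}\right\}.
\label{A}
\end{equation}
The function $\phi$ equals unity on $B$ and zero on $B'$. Hence $[A,X]=iX'$, $[A,Y]=0$ and $\langle[A,XY]\rangle=iv'$. This identity plays the role of the Ward identity for the vertex which couples the diffusion mode to two relaxation modes.

To apply (\ref{prod}) we have to cut off the large values of $X$ and $Y$. Let $f(u)=u$ for $|u|\le R$ and $f(u)=R\,{\rm sgn}\,u$ otherwise, and put $O=f(X)f(Y)$. The eigenvalues of $X$ belong to the set $s\ell^3+\mathbb Z$. We place $R$ midway between two neighboring points of this set, with
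$$
R_0\le R<R_0+1,\qquad R_0^2=8v\ln(4v/v').
$$
Since $R_0^2\ge2\ln4$, we have $R^2\le3R_0^2$.

The operator $A$ changes the eigenvalue of $X$ by at most one. For neighboring eigenvalues, our choice of $R$ gives
$f(u+1)-f(u)=\frac12[\theta(u+1)+\theta(u)]$,
where $\theta(u)=1$ for $|u|<R$ and $\theta(u)=0$ otherwise. Comparison of the matrix elements of $[A,f(X)]$ and $[A,X]$ in the eigenbasis of $X$ then yields the operator identity
$$
[A,f(X)]=\frac i2\,[\theta(X)X'+X'\theta(X)] .
$$
The operator $Y$ commutes with $A$, $X$ and $X'$. Therefore
\begin{equation}
-i\langle[A,O]\rangle=v'-{\rm Re}\,\langle X'Z\rangle,\qquad
Z=Y-\theta(X)f(Y).
\label{comm}
\end{equation}
Here $Z$ is a function of the commuting operators $X$ and $Y$. It satisfies $|Z|\le|Y|$, and it vanishes unless $|X|>R$ or $|Y|>R$. Two applications of the Schwarz inequality, together with (\ref{Newman}), give
$$
|\langle X'Z\rangle|\le v^{1/2}\left(3v^2\cdot4e^{-R^2/2v}\right)^{1/4}
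\le2v\,e^{-R_0^2/8v}=v'/2 .
$$
Thus $|\langle[A,O]\rangle|\ge v'/2$. On the other hand, $I_a(O)\le16R^2I_a(X)$ by (\ref{prod}). Substitution into (\ref{unc}) leads to
\begin{equation}
I_{2-a}(A)\,I_a(X)\ge\frac{v'^2}{1536\,v\ln(4v/v')},\qquad0<a<2 .
\label{block}
\end{equation}
Only two-spin correlation functions remain in this inequality.

We now express its left side through the kinetic coefficients. The function (\ref{A}) satisfies
\begin{equation}
\sum_{\bf r}\phi_{\bf r}^2\le C\ell^3,\qquad
\frac1V\sum_{\bf k}k^2|\hat\phi({\bf k})|^2
\le C\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2\le C\ell ,
\label{phi}
\end{equation}
where $-\pi<k_j\le\pi$. In particular, $\mu_2(A)\le C\ell$. We divide the sum (\ref{lin}) for $K_A$ into three regions.

For $|{\bf k}|\le k_0$, Eqs.~(\ref{Kgamma}), (\ref{DG}) and (\ref{IR}) give $K\le C\min\{1,k^2D(\lambda)/\lambda\}$. This includes the point ${\bf k}=0$, where $K$ vanishes because ${\bf M}$ is conserved. The contribution of the region is at most $C\ell\min\{\ell^2,D(\lambda)/\lambda\}$.

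For $|{\bf k-Q}|\le k_0$ all $|k_j|\ge\pi/2$. The absolute values of the second differences of $\psi$ add up to $4/\ell$, so that $|\hat\psi(k_j)|\le[\ell\sin^2(k_j/2)]^{-1}\le2$. Moreover, $V^{-1}\sum_{\bf k}G_0({\bf k})\le\beta s(s+1)/3$. This region contributes at most $C$.

In the rest of the zone $K\le G_0\le Ck^2$ by (\ref{IR}), and the contribution is at most $C\ell$. Altogether,
\begin{equation}
K_A(\lambda)\le C\ell\,[1+\min\{\ell^2,D(\lambda)/\lambda\}] .
\label{KA}
\end{equation}

For the operator $X$ we have $\mu_2(X)\le C\ell^3$ and $K_X\le\beta v\le\beta\ell^3W_\ell$. In addition, $K({\bf k},i\lambda)\le C+\Gamma(\lambda)/\lambda$ in the whole zone. Hence
\begin{equation}
K_X(\lambda)\le C\ell^3\,[1+\min\{W_\ell,\Gamma(\lambda)/\lambda\}] .
\label{KX}
\end{equation}
Combining (\ref{IK}), (\ref{vv}), (\ref{block}), (\ref{KA}) and (\ref{KX}), we arrive at the basic relation
\begin{equation}
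\left[1+\int_0^1\!d\lambda\,\lambda^{1-a}\min\left\{\ell^2,\frac{D(\lambda)}{\lambda}\right\}\right]
\left[1+\int_0^1\!d\lambda\,\lambda^{a-1}\min\left\{W_\ell,\frac{\Gamma(\lambda)}{\lambda}\right\}\right]
\ge\frac{c\,w_\ell^2}{\ell\,W_\ell\ln(2W_\ell/w_\ell)} .
\label{master}
\end{equation}
It holds for every spin, every $T>0$, every length $\ell$ and every $0<a<2$. At fixed $\ell$ the integrands have integrable majorants independent of $L$. By Fatou's lemma for upper limits, (\ref{master}) therefore holds in the infinite crystal too.

Let us apply this relation to the paramagnetic phase. We define the structure factor and the correlation length of the infinite crystal in the usual way,
$$
S_Q=\sum_{\bf r}g({\bf r}),\qquad \xi^2=\frac{1}{6S_Q}\sum_{\bf r}r^2g({\bf r}),
$$
and consider any temperature at which both are finite and $\xi\ge2$. No assumption about the shape of $g$ is needed to find a suitable $\ell$.

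Let $\ell_0$ be the power of two with $\xi\le\ell_0<2\xi$. The Chebyshev inequality gives $W_{\ell_0}\ge S_Q/2$, which also shows that $S_Q\le C\xi^3$. The sum $W_{\ell_0}$ consists of the terms $w_\ell$ with $\ell=1,2,4,\dots,\ell_0$ and of the contribution of $|{\bf r}|_\infty\le1$. The latter is at most $9s(s+1)$. If $S_Q\ge36s(s+1)$, the terms $w_\ell$ thus add up to at least $S_Q/4$. Since $\sum_\ell(\ell/\ell_0)^{1/4}<7$, one of them satisfies
$$
w_\ell\ge\frac{S_Q}{28}\left(\frac{\ell}{\ell_0}\right)^{1/4}.
$$
For this $\ell$, in view of $W_\ell\le S_Q$, the right side of (\ref{master}) is at least
$$
c\,\frac{S_Q}{\ell_0}\,\frac{(\ell_0/\ell)^{1/2}}{\ln[56(\ell_0/\ell)^{1/4}]}
\ge c\,\frac{S_Q}{\xi}.
$$
Putting $a=1$ we obtain
\begin{equation}
\left[1+\int_0^1\!d\lambda\,\min\left\{\xi^2,\frac{D(\lambda)}{\lambda}\right\}\right]
\left[1+\int_0^1\!d\lambda\,\min\left\{S_Q,\frac{\Gamma(\lambda)}{\lambda}\right\}\right]
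\ge c\,\frac{S_Q}{\xi}.
\label{para}
\end{equation}
For $S_Q<36s(s+1)$ this inequality is trivially true with a sufficiently small $c$.

Let $D_{\max}$ and $\Gamma_{\max}$ be the suprema of $D(\lambda)$ and $\Gamma(\lambda)$ over $0<\lambda\le1$. We split the two integrals at $\lambda=\xi^{-2}$ and $\lambda=\xi^{-3}$, respectively. They do not exceed $1+2D_{\max}\ln\xi$ and $C+3\Gamma_{\max}\ln\xi$. Consequently
\begin{equation}
(1+D_{\max})(1+\Gamma_{\max})\ge c\,\frac{S_Q}{\xi\ln^2\xi}.
\label{product}
\end{equation}
For $S_Q\sim\xi^{2-\eta}$ the right side grows as $\xi^{1-\eta}/\ln^2\xi$. Thus, for any $\eta<1$, the kinetic coefficients cannot both remain bounded as $T\to T_N$. Equations (\ref{para}) and (\ref{product}) are the exact counterparts of the relation $D_0\sim\xi/\Gamma_0$, which in Ref.~\cite{KK} comes from the diagram with two relaxation modes.

These equations contain no hypotheses. To compare them with the earlier results, which refer to zero frequency, we now add the usual assumptions about the frequency dependence. Suppose that the singular parts of the coefficients are at most of the order of their hydrodynamic values and decrease above the corresponding rates:
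\begin{equation}
D(\lambda)\le C\left[1+D_0\left(1+\frac{\lambda\xi^2}{D_0}\right)^{-\kappa}\right],\qquad
\Gamma(\lambda)\le C\left[1+\Gamma_0\left(1+\frac{\lambda S_Q}{\Gamma_0}\right)^{-\kappa}\right],
\label{hyp}
\end{equation}
with a fixed $\kappa>0$. Splitting the integrals in (\ref{para}) at $D_0/\xi^2$ and $\Gamma_0/S_Q$, we see that the singular parts contribute at most $CD_0$ and $C\Gamma_0$. The constant parts contribute at most $C\ln\xi$. Hence
\begin{equation}
(D_0+\ln\xi)(\Gamma_0+\ln\xi)\ge c\,S_Q/\xi .
\label{hydro}
\end{equation}
Suppose further that $S_Q\sim\xi^{2-\eta}$ with $0\le\eta<1/2$, and that the two rates are of the same order $\omega^*\sim\xi^{-z}$. Then (\ref{hydro}) gives $(\omega^*+\xi^{\eta-2}\ln\xi)^2\ge c\xi^{-3}$, so that for large $\xi$
\begin{equation}
z\le3/2,\qquad D_0\ge c\,\xi^{1/2},\qquad\Gamma_0\ge c\,\xi^{1/2-\eta}.
\label{scal}
\end{equation}
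For $\eta=0$ these are the powers found in Ref.~\cite{KK}. Within dynamic scaling, therefore, no many-particle process or vertex correction can weaken the singularities obtained there.

The result has a simple physical meaning. The thermal fluctuation of the magnetization density in a region of size $\xi$ is of order $\xi^{-3/2}$. The staggered moment of the region precesses about it with a frequency of the same order. The precession can be suppressed only if the magnetization leaves the region in a shorter time. The two modes thus cannot both be slower than $\xi^{-3/2}$.

\section{Frequency and size dependence of the kinetic coefficients}

We first consider the infinite crystal at $T=T_N$. We define the static index by
\begin{equation}
2-\eta=\limsup_{\ell\to\infty}\frac{\ln W_\ell}{\ln\ell},
\label{eta}
\end{equation}
where $\ell$ runs over the powers of two. This agrees with the usual definition when $g\sim r^{-1-\eta}$, but it does not presuppose a power law. We are interested in the case $\eta<1$. Since $w_\ell=W_\ell-W_{\ell/2}$ and $2-\eta>0$, the upper limit of $\ln w_\ell/\ln\ell$ is also $2-\eta$. Otherwise summation over $\ell$ would give a smaller index in (\ref{eta}). There is thus a sequence of lengths on which both $w_\ell$ and $W_\ell$ equal $\ell^{2-\eta+o(1)}$. On this sequence the right side of (\ref{master}) is $\ell^{1-\eta+o(1)}$.

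Let $x_D$ and $x_\Gamma$ be any numbers in the interval $[0,1)$ for which
\begin{equation}
D(\lambda)\le C\lambda^{-x_D},\qquad\Gamma(\lambda)\le C\lambda^{-x_\Gamma},
\qquad0<\lambda\le1 .
\label{env}
\end{equation}
The value $0$ corresponds to a bounded coefficient, and the value $1$ would correspond to ballistic motion. For $P\ge2$ and $0<b\le1+x$, splitting the integral at $\lambda=P^{-1/(1+x)}$ gives
\begin{equation}
\int_0^1\lambda^{b-1}\min\{P,\lambda^{-1-x}\}\,d\lambda\le C\,P^{1-b/(1+x)}\ln P .
\label{elem}
\end{equation}

We now use the freedom in the choice of $a$. For $a=1-x_D$ the first bracket in (\ref{master}) grows at most logarithmically. The second is at most $CW_\ell^{(x_D+x_\Gamma)/(1+x_\Gamma)}\ln\ell$. Comparison of the powers of $\ell$ gives
$$
(2-\eta)\,\frac{x_D+x_\Gamma}{1+x_\Gamma}\ge1-\eta .
$$
For $a=1+x_\Gamma$ it is the second bracket that is logarithmic, and in the same way
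$$
2\,\frac{x_D+x_\Gamma}{1+x_D}\ge1-\eta .
$$
We have thus proved that any pair of indices in (\ref{env}) satisfies
\begin{equation}
(2-\eta)\,x_D+x_\Gamma\ge1-\eta,\qquad
(1+\eta)\,x_D+2x_\Gamma\ge1-\eta .
\label{pair}
\end{equation}
These two inequalities replace the two self-consistent equations of the mode-coupling theory. Their sum is
\begin{equation}
x_D+x_\Gamma\ge\tfrac23(1-\eta).
\label{sum}
\end{equation}
Equality in (\ref{sum}) requires equality in both relations (\ref{pair}). This linear system has the determinant $3(1-\eta)\ne0$, and its only solution is
\begin{equation}
x_D=\tfrac13,\qquad x_\Gamma=\tfrac13(1-2\eta).
\label{corner}
\end{equation}

To interpret this solution, we introduce the dynamic indices of the two modes through the conditions $\lambda\sim k^2D(\lambda)$ and $\lambda\sim q^{2-\eta}\Gamma(\lambda)$, where $q=|{\bf k-Q}|$:
$$
z_M=\frac{2}{1+x_D},\qquad z_N=\frac{2-\eta}{1+x_\Gamma}.
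$$
The point (\ref{corner}) is precisely $z_M=z_N=3/2$. Dynamic scaling is therefore the unique least singular behavior allowed by (\ref{pair}), although the equality of the two rates was nowhere assumed. Conversely, if the renormalization group prediction \cite{FM,HHS,DP,Roth,Chen} is correct, neither right side in (\ref{pair}) can be increased.

In all cases (\ref{pair}) implies $\min(z_M,z_N)\le3/2$. It also restricts each coefficient separately, since it can be written as
\begin{equation}
x_D\ge1-\frac{1}{z_N},\qquad x_\Gamma\ge1-\frac{1+\eta}{z_M}.
\label{sep}
\end{equation}
The diffusion coefficient is thus unbounded whenever $z_N>1$, and the relaxation constant is unbounded whenever $z_M>1+\eta$. With the known value of $\eta$, a bounded $D$ would require $x_\Gamma>0.96$, and a bounded $\Gamma$ would require $x_D>0.92$.

We turn now to a finite sample. Its total magnetization is exactly conserved, and this allows us to bound the relaxation of ${\bf N}$ without reference to $D$.

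Let ${\bf M}_1$ and ${\bf M}_2$ be the sublattice moments. On a scalar operator, commutation with $N^\alpha$ acts in the same way as commutation with $2M_1^\alpha$. Therefore
$\sum_\alpha[N^\alpha,[N^\alpha,{\bf M}_1\cdot{\bf M}_2]]=8\,{\bf M}_1\cdot{\bf M}_2$.
The operators ${\bf M}_1^2$ and ${\bf M}_2^2$ commute with ${\bf N}$, and ${\bf M}^2-{\bf N}^2=4{\bf M}_1\cdot{\bf M}_2$. It follows that
\begin{equation}
\sum_\alpha[N^\alpha,[{\bf M}^2,N^\alpha]]=4({\bf N}^2-{\bf M}^2).
\label{alg}
\end{equation}

Put $\Lambda=({\bf M}^2+1/4)^{1/2}$, and choose eigenstates of $H$ with a definite total spin $j_m$, so that $\Lambda_m=j_m+1/2$. The vector ${\bf N}$ connects only states with $\delta_{mn}\equiv\Lambda_n-\Lambda_m=0,\pm1$. Let ${\bf N}_\parallel$ be its part with $\delta_{mn}=0$, which is the projection of ${\bf N}$ on ${\bf M}$. A diagonal matrix element of (\ref{alg}) reads
$$
\sum_n(2\Lambda_m\delta_{mn}+\delta_{mn}^2)\,|{\bf N}_{mn}|^2=2({\bf N}^2-{\bf M}^2)_{mm}.
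$$
The terms with $\delta_{mn}^2$ add up to $({\bf N}^2-{\bf N}_\parallel^2)_{mm}$. We move them to the right side, multiply by $p_m/\Lambda_m$ and sum over $m$. The antisymmetry of $\delta_{mn}$ then gives the sum rule
\begin{equation}
\sum_{mn}(p_m-p_n)\,\delta_{mn}|{\bf N}_{mn}|^2
=\left\langle\frac{{\bf N}^2+{\bf N}_\parallel^2-2{\bf M}^2}{\Lambda}\right\rangle .
\label{rule}
\end{equation}
All operators in the numerator commute with $\Lambda$. Since $|\delta_{mn}|\le1$,
\begin{equation}
3\mu_1(N^z)\ge\left\langle\frac{{\bf N}^2+{\bf N}_\parallel^2-2{\bf M}^2}{\Lambda}\right\rangle .
\label{rotor}
\end{equation}
This inequality holds for any isotropic Hamiltonian. It becomes an equality when $H$ is a positive multiple of ${\bf M}_1\cdot{\bf M}_2$, because $p_m-p_n$ then has the sign of $\delta_{mn}$ in every transition. That Hamiltonian describes Anderson's rotor states \cite{And}, and (\ref{rotor}) extends the rotor picture to temperatures at which there is no long-range order.

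The right side can be bounded through two-spin correlators. Let $\bar\Lambda^2=\langle\Lambda^2\rangle$. From (\ref{Newman}) we have
$\langle({\bf N}^2)^2\rangle^{1/2}\le\sum_\alpha\langle(N^\alpha)^4\rangle^{1/2}\le\sqrt3\,\langle{\bf N}^2\rangle$.
The Schwarz inequality therefore gives
$$
\langle{\bf N}^2/\Lambda\rangle\ge\frac{\langle{\bf N}^2\rangle^2}{\langle{\bf N}^2\Lambda\rangle}
\ge\frac{\langle{\bf N}^2\rangle}{\sqrt3\,\bar\Lambda},
\qquad\langle{\bf M}^2/\Lambda\rangle\le\bar\Lambda .
$$
Conservation of ${\bf M}$ and the bound $G_0(0)\le1/12$ from (\ref{IR}) show that $\bar\Lambda^2=3TVG_0(0)+1/4\le(TV+1)/4$. We denote the structure factor of the sample by $S_L=\langle{\bf N}^2\rangle/3V$ and omit the positive term ${\bf N}_\parallel^2$. Then
\begin{equation}
\frac{\mu_1(N^z)}{V}\ge\frac{2S_L}{\sqrt{3(TV+1)}}
\left(1-\frac{T+V^{-1}}{2\sqrt3\,S_L}\right).
\label{mu1}
\end{equation}

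The mean absolute frequency of the staggered line is
$$
\bar\omega=\frac{\mu_1(N^z)}{VG_0({\bf Q})}
=\frac{2}{\pi G_0({\bf Q})}\int_0^\infty{\rm Im}\,K({\bf Q},\omega)\,d\omega .
$$
Since $G_0({\bf Q})\le\beta S_L$, Eq.~(\ref{mu1}) shows that, whenever $S_L\to\infty$,
\begin{equation}
\bar\omega\ge\left(\frac{2}{\sqrt3}-o(1)\right)T^{1/2}L^{-3/2}.
\label{fs}
\end{equation}
Thus the finite-size dynamic index defined by $\bar\omega\sim L^{-z}$ satisfies $z\le3/2$, with no assumption about the dynamics.

At $T_N$ one expects $S_L\sim L^{2-\eta}$, so that $S_LL^{-3/2}\to\infty$ for $\eta<1/2$. Under this static condition the bound is a statement about low frequencies. Indeed, by (\ref{lin}) the frequencies above $\Omega$ contribute at most $\mu_2/(V\Omega)\le C/\Omega$ to the left side of (\ref{mu1}), whereas the right side diverges. Furthermore, (\ref{Kgamma}), (\ref{std}) and (\ref{Mellin}) give
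$$
\frac{\mu_1(N^z)}{V}\le\beta S_LL^{-2}
+\int_{L^{-2}}^1\min\left\{\beta S_L,\frac{\gamma({\bf Q},i\lambda)}{\lambda}\right\}d\lambda+C .
$$
The first and last terms are negligible in comparison with (\ref{mu1}). For large $L$ we obtain
\begin{equation}
\max_{L^{-2}\le\lambda\le1}\gamma({\bf Q},i\lambda)\ge c\,\frac{S_L}{L^{3/2}\ln L}
\sim\frac{L^{1/2-\eta}}{\ln L}.
\label{GL}
\end{equation}
In a finite sample the relaxation constant therefore diverges by itself. Up to a logarithm, it grows at least with the power predicted by dynamic scaling.

\section*{Conclusion}

We have derived exact lower bounds on the kinetic coefficients of the three-dimensional quantum Heisenberg antiferromagnet. The basic relation (\ref{master}) connects the spin diffusion coefficient and the relaxation constant with the equal-time correlator on any length scale. It follows from the commutation relations, the product inequality (\ref{prod}) and three established static properties of the model.

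In the paramagnetic phase this relation gives the bound (\ref{product}) on the product of the coefficients. At the N\'eel point it gives the pair of inequalities (\ref{pair}), which become equalities simultaneously only for $z_M=z_N=3/2$. For a finite sample, the sum rule (\ref{rule}) leads to the bounds (\ref{fs}) and (\ref{GL}) on the order parameter alone. The mode-coupling and renormalization group predictions are thereby proved in the form of lower bounds, for the microscopic Hamiltonian and with the Fisher index retained.

Several questions remain open. We have not proved the opposite inequality $z\ge3/2$, and unequal rates of the two modes are restricted by (\ref{sep}) but not excluded. The unconditional bounds refer to the coefficients on an interval of frequencies. Their transfer to strictly zero frequency needs a condition such as (\ref{hyp}). Finally, the divergence of the bounds rests on the static property $\eta<1$, or $\eta<1/2$ in the case of (\ref{scal}) and (\ref{GL}). This property holds numerically with a wide margin, but it is not proved here.

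Both sides of (\ref{block}) can be expressed through the neutron scattering cross section, and both sides of (\ref{mu1}) through the spectrum of a finite cluster. The constants in these two inequalities are explicit, so they can serve as checks on measured line shapes and on approximate theories.

\end{document}
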